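\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\Delta}
\newcommand{\ii}{\mathrm i}
\title{A zero-free arc for symmetric numerical semigroups\\[2pt]
with four minimal generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cyclotomic numerical semigroups and complete intersections coincide in
embedding dimension four, as Xing and Niederdrenk have shown. We give a short
proof that needs neither the five-relation resolution nor power sums of
roots. When a symmetric semigroup with four generators has five minimal
relations, its Ap\'ery set splits into two boxes. On the unit circle the
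Hilbert numerator is then, up to a nonzero factor, a sum of two products of
three sines. This sum is positive on the arc \(0<\arg t\le2\pi/d\), where
\(d\) is the largest weight of a minimal relation. If the semigroup were
cyclotomic, the numerator would have a root on that arc.
\end{abstract}

\section{The four-generator theorem}\label{sec:main}
Let \(S\) be a numerical semigroup with minimal generators
\(n_1,n_2,n_3,n_4\). Its Hilbert series, semigroup polynomial and Hilbert
numerator are
\[
 H_S(t)=\sum_{s\in S}t^s,\qquad P_S(t)=(1-t)H_S(t),\qquad
 K(t)=H_S(t)\prod_{i=1}^4(1-t^{n_i}).
\]
Both \(P_S\) and \(K\) are integer polynomials with constant term \(1\).
The semigroup is \emph{cyclotomic} when \(P_S\) vanishes only at roots of
unity, or equivalently when \(K\) does. Give the variable \(x_i\) weight
\(n_i\), and let \(I_S\subset\Q[x_1,x_2,x_3,x_4]\) be the ideal of
polynomials that vanish under the substitution \(x_i=t^{n_i}\).

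\begin{theorem}[Xing \cite{Xing}, Niederdrenk \cite{Niederdrenk}]\label{thm:main}
Three binomials suffice to generate \(I_S\) if and only if \(S\) is
cyclotomic.
\end{theorem}

The ideal \(I_S\) has height three and is spanned by differences of monomials
of equal weight. By the graded Nakayama lemma, a minimal generating set can
be chosen among these differences. So three binomials suffice exactly when
\(I_S\) is a complete intersection.

The statement for an arbitrary number of generators is a conjecture of
Ciolan, Garc\'ia-S\'anchez and Moree \cite[Conjecture~1]{CGM}; see also
\cite[Problem~27]{MS}. Both earlier proofs of Theorem~\ref{thm:main} combine
Bresinsky's classification \cite{Bresinsky} with the minimal free resolution
of \cite{BFS}, and then extract power sums of roots from \(\log K\). Zhang
\cite{Zhang} had applied power sums to another family. Xing determines all
the ways to write \(\deg K\) as a sum of shifts of the resolution.
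Niederdrenk computes the power sums at six shifts and at their differences,
and applies Bessel's inequality.

We keep the classification and one observation made in both papers
(Lemma~\ref{lem:two}). We also use a special case of a theorem of
\cite{CGHM} (Lemma~\ref{lem:root}). Both lemmas are proved below. The new
step is Theorem~\ref{thm:arc}, which exhibits an arc of the unit circle free
of roots of \(K\). It reduces the problem to the signs of six sines.

\section{Two boxes in the five-relation case}\label{sec:boxes}
Let \(F\) be the largest integer outside \(S\). The semigroup is
\emph{symmetric} if \(u\in S\Leftrightarrow F-u\notin S\) for all integers
\(u\). We use Bresinsky's theorem \cite[Theorems~3 and~5]{Bresinsky} as
stated in \cite[Theorem~3]{BFS}, with the letters \(a_i,b_i\) of
\cite{Niederdrenk}. It says the following. If \(S\) is symmetric and \(I_S\)
is not a complete intersection, then after renumbering the generators there
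are positive integers \(a_i,b_i\), with sums \(\alpha_i=a_i+b_i\), such that
\(I_S\) is minimally generated by
\begin{equation}\label{eq:rels}
\begin{gathered}
 f_1=x_1^{\alpha_1}-x_3^{b_3}x_4^{a_4},\qquad
 f_2=x_2^{\alpha_2}-x_1^{a_1}x_4^{b_4},\qquad
 f_3=x_3^{\alpha_3}-x_1^{b_1}x_2^{a_2},\\
 f_4=x_4^{\alpha_4}-x_2^{b_2}x_3^{a_3},\qquad
 f_5=x_2^{a_2}x_4^{a_4}-x_1^{a_1}x_3^{a_3},
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:count}
 n_1=\alpha_2\alpha_3a_4+a_2b_3b_4 .
\end{equation}
We call this the \emph{five-relation case} and denote the weight of \(f_i\)
by \(d_i\). Put
\[
 (p_2,p_3,p_4)=(\alpha_2n_2,\ \alpha_3n_3,\ a_4n_4),\qquad
 (q_2,q_3,q_4)=(a_2n_2,\ b_3n_3,\ b_4n_4).
\]

\begin{lemma}\label{lem:boxes}
In the five-relation case,
\begin{equation}\label{eq:K}
 K(t)=\prod_{j=2}^4(1-t^{p_j})+t^{p_4}\prod_{j=2}^4(1-t^{q_j}).
\end{equation}
\end{lemma}
\begin{proof}
The Ap\'ery set \(W=\{w\in S:w-n_1\notin S\}\) has one element in each
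residue class modulo \(n_1\), and \((1-t^{n_1})H_S(t)=\sum_{w\in W}t^w\).
No monomial of weight \(w\in W\) involves \(x_1\). Choose one,
\(x_2^{u_2}x_3^{u_3}x_4^{u_4}\), with \(u_4\) least. Then \(f_4\) gives
\(u_4<\alpha_4\). Applying any other relation would introduce \(x_1\). Hence
\(f_2,f_3\) give \(u_2<\alpha_2\), \(u_3<\alpha_3\), and if \(u_4\ge a_4\)
then \(f_5,f_1\) give \(u_2<a_2\), \(u_3<b_3\). Thus \((u_2,u_3,u_4)\) lies
in one of the disjoint boxes
\[
 [0,\alpha_2)\times[0,\alpha_3)\times[0,a_4),\qquad
 [0,a_2)\times[0,b_3)\times[a_4,\alpha_4).
\]
By \eqref{eq:count} the boxes contain \(n_1=|W|\) integer points in all, so
each point is chosen for exactly one \(w\). Sum \(t^{u_2n_2+u_3n_3+u_4n_4}\)
over the two boxes and multiply by \(\prod_{j=2}^4(1-t^{n_j})\).
\end{proof}

The two boxes are already implicit in Bresinsky's formula \eqref{eq:count}.
That formula can also be checked from \eqref{eq:rels} alone. After setting
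\(x_1=0\), the relations form a Gr\"obner basis for a lexicographic order
with \(x_4\) largest, since the only two S-polynomials to test are
\(\pm x_2^{b_2}x_3^{\alpha_3}\) and \(\pm x_2^{\alpha_2}x_3^{a_3}\). The
standard monomials fill the boxes, and the quotient has dimension \(|W|\).

\section{Locating a root of unity}\label{sec:root}
The first lemma appears in \cite[\S3]{Xing} and
\cite[Lemma~2.1]{Niederdrenk}.

\begin{lemma}\label{lem:two}
In the five-relation case, the two coprime monomials of \(f_i\) are the only
monomials of weight \(d_i\).
\end{lemma}
\begin{proof}
None of the ten monomials in \eqref{eq:rels} divides another: they involve
ten different sets of one or two variables, and \(a_j,b_j<\alpha_j\).
Write \(f_i=u-v\). In any element \(\sum_j g_jf_j\) of \(I_S\), the
coefficients of \(u\) and \(v\) are therefore \(g_i(0)\) and \(-g_i(0)\).
A third monomial \(w\) of weight \(d_i\) would give the element
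\(u-w\in I_S\), in which these coefficients are \(1\) and \(0\).
\end{proof}

The second lemma uses the product expansion of \cite[\S6]{CGM}. The equality
\(e_d=1\) in its proof is a special case of \cite[Theorem~1.2]{CGHM}.

\begin{lemma}\label{lem:root}
Let \(S\) be cyclotomic. Suppose that exactly two monomials have weight
\(d\), and that they are coprime. Then \(K(e^{2\pi\ii/N})=0\) for some
integer \(N\ge d\).
\end{lemma}
\begin{proof}
Up to sign, \(K\) is a product of cyclotomic polynomials
\(\Phi_m=\pm\prod_{n\mid m}(1-t^n)^{\mu(m/n)}\). As \(K(0)=1\), we obtain a
finite product
\begin{equation}\label{eq:product}
 K(t)=\prod_{n\ge1}(1-t^n)^{e_n},\qquad e_n\in\mathbb Z .
\end{equation}
It is enough to prove \(e_d=1\). For then the largest \(N\) with \(e_N\ne0\)
is at least \(d\). The factors with \(n<N\) are finite and nonzero at
\(e^{2\pi\ii/N}\), so \(K\) has a zero or a pole there, and a polynomial has
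no poles.

Let \(z(s)\) count the monomials of weight \(s\), and put
\(T=\{s:z(s)\ge2\}\). Since \(\sum_s z(s)t^s=\prod_i(1-t^{n_i})^{-1}\), we
have
\begin{equation}\label{eq:excess}
 K(t)=1-\prod_i(1-t^{n_i})\cdot\sum_{s\in T}\bigl(z(s)-1\bigr)t^s .
\end{equation}
If \(s\in T\) and \(0\ne s'\in S\), then two distinct monomials of weight
\(s+s'\) share a variable, so \(s+s'\in T\setminus\{d\}\). Hence
\(M=\{0\}\cup(T\setminus\{d\})\) is closed under addition, and by
\eqref{eq:excess} the only term of \(K\) with exponent outside \(M\) is
\(-t^d\).

A product of factors of \eqref{eq:product} with indices in \(M\) expands as
a power series with all exponents in \(M\). So there is a least
\(n\notin M\) with \(e_n\ne0\). The factors before it contribute no term
\(t^n\), and those after it are \(1\) modulo \(t^{n+1}\). Thus \(K\)
contains the term \(-e_nt^n\), which must be \(-t^d\).
\end{proof}

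\section{The zero-free arc}\label{sec:arc}

\begin{theorem}\label{thm:arc}
In the five-relation case, let \(d=\max_i d_i\). Then
\(K(e^{2\ii\theta})\ne0\) for \(0<\theta\le\pi/d\).
\end{theorem}
\begin{proof}
Relation \(f_4\) says \(b_2n_2+a_3n_3=\alpha_4n_4\), that is,
\((p_2-q_2)+(p_3-q_3)=p_4+q_4\). We may therefore put
\[
 \D=p_2+p_3+p_4=2p_4+q_2+q_3+q_4 .
\]
Substitute \(1-e^{2\ii m\theta}=-2\ii e^{\ii m\theta}\sin m\theta\) in
\eqref{eq:K}. The two summands acquire the same phase, and
\[
 K(e^{2\ii\theta})=8\ii\,e^{\ii\D\theta}
 \Bigl(\,\prod_{j=2}^4\sin p_j\theta+\prod_{j=2}^4\sin q_j\theta\Bigr).
\]
For \(j=2,3,4\) we have \(\alpha_jn_j=d_j\le d\), so \(0<p_j\le d\) and
\(0<q_j<d\). When \(0<\theta\le\pi/d\), the first product is thus
nonnegative and the second is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(S\) be cyclotomic. Then \(S\) is symmetric by \cite[Theorem~1]{CGM}.
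If three binomials do not generate \(I_S\), we are in the five-relation
case. Take \(d=\max_i d_i\). Lemmas~\ref{lem:two} and~\ref{lem:root} give
\(K(e^{2\pi\ii/N})=0\) for some \(N\ge d\), which Theorem~\ref{thm:arc}
forbids.

Now suppose that three binomials generate \(I_S\). They are homogeneous, say
of weights \(m_1,m_2,m_3\), and they are a regular sequence because \(I_S\)
has height three. Hence \(K(t)=(1-t^{m_1})(1-t^{m_2})(1-t^{m_3})\), and
\(S\) is cyclotomic.
\end{proof}

The semigroup \(\langle8,9,10,11\rangle\) of \cite[\S4]{Xing} illustrates
the whole argument. In the order \((n_1,n_2,n_3,n_4)=(8,9,11,10)\), the two
boxes have weights \(\{0,9\}+\{0,11,22\}\) and \(10+\{0,11\}\). So
\[
 K(e^{2\ii\theta})=8\ii\,e^{61\ii\theta}
 (\sin18\theta\,\sin33\theta\,\sin10\theta
  +\sin9\theta\,\sin22\theta\,\sin10\theta).
\]
The only monomials of weight \(33\) are \(x_3^3\) and \(x_1^3x_2\). If the
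semigroup were cyclotomic, the bracket would vanish at \(\theta=\pi/N\) for
some \(N\ge33\). It is positive at all these points.

\section{A single test value and higher embedding dimension}\label{sec:further}
Our argument does not give the exact power sum found in \cite[\S4]{Xing}.
It does show that one value of \(K\) decides cyclotomicity.

\begin{corollary}\label{cor:test}
Let \(S\) be symmetric with four minimal generators, and let \(d\) be the
largest weight in a minimal homogeneous generating set of \(I_S\). If
\(K(e^{2\pi\ii/d})=0\), then \(S\) is cyclotomic. Otherwise some root of
\(P_S\) has modulus different from one.
\end{corollary}
\begin{proof}
For a complete intersection, \(1-t^d\) divides \(K\). In the five-relation
case, \(K(e^{2\pi\ii/d})\ne0\) by Theorem~\ref{thm:arc}. By
Theorem~\ref{thm:main}, the value therefore vanishes exactly when \(S\) is
cyclotomic. The last assertion follows from Kronecker's theorem, applied to
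\(P_S\): if all roots of a monic integer polynomial have modulus one, they
are roots of unity.
\end{proof}

Lemma~\ref{lem:root} and its proof hold for any number of generators.
Consider \(\langle10,15,16,19,22\rangle\), for which the power sum at
\(\deg K\) is zero and so gives no obstruction \cite[\S5]{Xing}. The element
\(44\) has just the two factorizations \(22+22\) and \(10+15+19\). The
Ap\'ery set with respect to \(10\) is
\(W=\{0,15,16,19,22,31,34,37,38,53\}\), and
\[
 \sum_{w\in W}e^{2\ii w\theta}=2e^{53\ii\theta}
 (\cos53\theta+2\cos22\theta\cos\theta+\cos15\theta+\cos9\theta).
\]
For \(0<\theta\le\pi/44\) the second term in the bracket is nonnegative, and
the last two add up to more than \(\cos(3\pi/8)+\cos(\pi/4)>1\). So the
bracket is positive. The remaining factors \(1-t^n\) of \(K\), with
\(n=15,16,19,22\), do not vanish on this arc either. By
Lemma~\ref{lem:root} this semigroup is not cyclotomic. We have no general
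substitute for Lemmas~\ref{lem:boxes} and~\ref{lem:two} beyond four
generators, and we make no claim about the conjecture there.

\section*{Use of AI}
The argument and the text were produced by Claude, an AI system. They have
not been checked with computer algebra or a proof assistant.

\begin{thebibliography}{9}
\bibitem{BFS}
V.~Barucci, R.~Fr\"oberg and M.~\c{S}ahin,
\emph{On free resolutions of some semigroup rings},
J. Pure Appl. Algebra \textbf{218} (2014), 1107--1116.

\bibitem{Bresinsky}
H.~Bresinsky,
\emph{Symmetric semigroups of integers generated by 4 elements},
Manuscripta Math. \textbf{17} (1975), 205--219.

\bibitem{CGHM}
A.~Ciolan, P.~A. Garc\'ia-S\'anchez, A.~Herrera-Poyatos and P.~Moree,
\emph{Cyclotomic exponent sequences of numerical semigroups},
arXiv:2101.08826 (2021).

\bibitem{CGM}
E.-A. Ciolan, P.~A. Garc\'ia-S\'anchez and P.~Moree,
\emph{Cyclotomic numerical semigroups},
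SIAM J. Discrete Math. \textbf{30} (2016), 650--668.

\bibitem{MS}
A.~Moscariello and A.~Sammartano,
\emph{Open problems on relations of numerical semigroups},
in Recent Progress in Ring and Factorization Theory, Springer, 2025,
365--380.

\bibitem{Niederdrenk}
N.~Niederdrenk,
\emph{Cyclotomic numerical semigroups of embedding dimension four are
complete intersections}, arXiv:2612.07434 (2026).

\bibitem{Xing}
Y.~Xing,
\emph{Cyclotomic numerical semigroups with four minimal generators},
arXiv:2611.41226 (2026).

\bibitem{Zhang}
Z.-L. Zhang,
\emph{A power-sum obstruction to cyclotomicity in a family of symmetric
numerical semigroups}, arXiv:2609.29484 (2026).
\end{thebibliography}
\end{document}
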